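# Incremental PageRank by Counting Edges

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Bahmani, Chowdhury, and Goel estimate PageRank by storing $R$ short random walks from each of the $n$ nodes of a network. Their main theorem concerns $m$ adversarially chosen edges that arrive in random order. With reset probability $\epsilon$, updating the walks takes expected work at most $\frac{nR}{t\epsilon^2}$ at the $t^{th}$ arrival, and at most $\frac{nR}{\epsilon^2}\ln m$ in total.

We give a simpler proof. The $j^{th}$ step of an updated walk is new only if the latest edge is among the walk's first $j$ steps, and this has probability at most $j/t$. Summing over $j$ gives the bound. PageRank values and degrees play no part in this count. The same count handles deletions and halves the constant in the corresponding bound for SALSA.

## 1. INTRODUCTION

PageRank can be estimated from a stored collection of random walks, and the collection can be repaired when the network changes. Bahmani, Chowdhury, and Goel [2, Theorem 4] proved that, for constant $\epsilon$ and a random order of arrivals, all the repairs together cost only a logarithmic factor more than building the collection once. In this paper, we derive their theorem from the fact that $j$ steps of a walk use at most $j$ edges.

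The rest of this introduction fixes the definitions, outlines the results, and compares the argument with earlier ones.

### 1.1 Background

The network is a directed graph on a fixed set of $n$ nodes. A *step* from a node follows a uniformly random outgoing edge. If there is no such edge, the step uses no edge and stays in place. (Jumping to a uniformly random node is another common convention, and our proofs apply to it unchanged.)

Fix $0<\epsilon<1$. The PageRank vector $\pi$ is the stationary distribution of the chain that resets to a uniformly random node with probability $\epsilon$ and otherwise takes a step. A *segment* is a run of this chain from a given source node, stopped just before its first reset. In every graph, therefore,

$$\Pr[\text{a segment has a } j^{th} \text{ step}]=(1-\epsilon)^j. \tag{1}$$

On average, a segment takes $(1-\epsilon)/\epsilon$ steps and makes $1/\epsilon$ visits, counting the one at its source.

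We use the random permutation model of [2]. An adversary chooses $m$ edges, which arrive in a uniformly random order $e_1,\dots,e_m$, independent of the algorithm's coins. We write $G_t$ for the graph with the unordered edge set $\{e_1,\dots,e_t\}$.

### 1.2 Our Results

We prove that the expected work at the $t^{th}$ arrival is at most $(1-\epsilon)\frac{nR}{t\epsilon^2}$, and that the expected total is at most $\frac{nR}{\epsilon^2}\ln m$ for every $m\ge2$ (Theorem 3). This gives both bounds of [2, Theorem 4], including their constants. The case $m=1$ has to be excluded, since $\ln 1=0$ while a single arrival can cause work.

The proof in [2] has three stages:

1. It bounds the number of affected segments in terms of the PageRank and the outdegree of the new edge's tail (their Proposition 2).
2. It finds the distribution of that tail and averages PageRank divided by outdegree against it (their Lemma 3).
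3. It multiplies by the average cost of repairing a segment.

We replace all three stages by one sum, equation (2) below. Both proofs need the stored segments to remain correctly distributed after an update. This is left implicit in [2], and we check it in Lemma 2. That lemma and the proof of Theorem 3 make up the entire argument for the work bounds.

The count also gives the deletion bound [2, Proposition 5] and improves the constant in the SALSA bound [2, Theorem 6] from 16 to 8. We do not treat the separate results of [2] on personalized queries.

### 1.3 Related Work

The Monte Carlo estimator is due to Avrachenkov et al. [1], and its incremental maintenance to Bahmani et al. [2]. Stannat and Pouwelse [8] restate the three-stage analysis above, and Zhang, Lofgren, and Goel [11] use its first stage to treat undirected graphs. Peng et al. [6] handle arbitrary updates on restricted classes of graphs, again by bounding the visits to each node. For general directed graphs, the random order cannot be dropped [4, 5].

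Lemma 2 is not new. It is the reservoir sampling calculation (see [10]), and versions of it are proved by Hou et al. [3], Jayaram et al. [4], and Peng et al. [6].

Conditioning on $G_t$ and viewing $e_t$ as a random edge of it is backwards analysis, surveyed by Seidel [7]. Averaging over one removed edge also underlies the average sensitivity of Varma and Yoshida [9]. The uniformity of $e_t$ is already used in [2] and [3] to obtain the distribution of its tail. Our contribution is to apply it directly to the edges of the *updated* segment, which removes the calculation over nodes. We have not found this proof in the literature.

## 2. INCREMENTAL COMPUTATION OF PAGERANK

In this section, we recall the estimator and its update rule, prove the work bounds, and then turn to deletions and SALSA.

### 2.1 Approximating PageRank

Store $R$ independent segments from each node. Let $X_v$ be their total number of visits to $v$, and estimate $\pi_v$ by

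$$\widetilde\pi_v=\frac{\epsilon X_v}{nR}.$$

The following is an explicit form of the known accuracy guarantee [1, 2].

THEOREM 1. *We have $E[\widetilde\pi_v]=\pi_v$ and, for $0<\delta\le1$,*

$$\Pr\big[\,|\widetilde\pi_v-\pi_v|\ge\delta\pi_v\,\big]\le 2e^{-\delta^2nR\pi_v/16}.$$

The work bounds do not use this theorem. We prove it in Appendix A for completeness.

### 2.2 Updating the Approximations

We begin with segments sampled in the edgeless graph $G_0$ and use the rerouting rule of [2].

> **Update rule.** Suppose that $(u,v)$ arrives and raises the outdegree of $u$ to $d$. Mark each stored step from $u$ independently with probability $1/d$. In each segment that has a mark, discard everything from the first marked step on. Then step along $(u,v)$ and continue walking in the new graph until a reset.

The *work* is the number of steps written. This is the accounting of [2]: a rerouted segment costs $1+(1-\epsilon)/\epsilon=1/\epsilon$ on average.

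We first check that the rule is correct.

LEMMA 2. *Fix any arrival order. After $t$ arrivals, the stored segments are independent, and each is distributed as a fresh segment in $G_t$ from its source.*

PROOF. Different segments use separate coins, so consider one segment and use induction on $t$. Reveal the old segment and its marks one step at a time, up to the first mark. Resets, and steps from nodes other than $u$, have the same probabilities in $G_{t-1}$ as in $G_t$. A step from $u$ now takes $(u,v)$ with probability $1/d$ and, if $d>1$, each other edge with probability $(1-\frac1d)\frac1{d-1}=\frac1d$. After the first mark, the segment walks in $G_t$ by construction. □

We can now prove the main theorem.

THEOREM 3. *The expected work at the $t^{th}$ arrival is at most $(1-\epsilon)\frac{nR}{t\epsilon^2}$. For $m\ge2$, the expected work over all $m$ arrivals is at most $\frac{nR}{\epsilon^2}\ln m$.*

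PROOF. Condition on $G_t$, and let $W$ be one of the $nR$ segments *after* the $t^{th}$ update. The edge $e_t$ is uniform among the $t$ edges of $G_t$. It is also independent of $W$, because by Lemma 2 every order of these edges gives $W$ the same distribution.

The $j^{th}$ step of $W$ was written in this update only if $e_t$ is among the first $j$ steps of $W$. Given $W$, this has probability at most $j/t$. So, by (1), the expected work is at most

$$nR\sum_{j\ge1}(1-\epsilon)^j\,\frac jt\;=\;(1-\epsilon)\frac{nR}{t\epsilon^2}. \tag{2}$$

For the total, use (2) for $t\ge2$, and bound the first update by the expected number of stored steps, $nR(1-\epsilon)/\epsilon$. In units of $nR/\epsilon^2$, the sum is at most

$$(1-\epsilon)\Big(\epsilon+\frac12\Big)+\sum_{t=3}^m\frac1t\;\le\;\frac9{16}+\ln\frac m2\;<\;\ln m. \qquad\square$$

The first update is treated separately only to obtain $\ln m$ exactly. Summing (2) over all $t$ would give a factor $H_m=\sum_{t\le m}1/t$. The proof in [2] replaces $H_m$ by $\ln m$, although $H_m$ is slightly larger.

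Deletions need no further idea. When $(u,v)$ leaves, cut each segment that uses it just before its first use. Redraw that step in the new graph, without tossing its reset coin again, and continue until a reset.

PROPOSITION 4. *Suppose that correctly distributed segments are stored for a graph with $m$ edges, and that a uniformly random edge, independent of them, is deleted. The segments remain correctly distributed, and the expected work is at most $(1-\epsilon)\frac{nR}{m\epsilon^2}$.*

PROOF. Let $d$ be the old outdegree of $u$. If $d>1$, a step from $u$ takes each surviving edge with probability $\frac1d+\frac1d\cdot\frac1{d-1}=\frac1{d-1}$. If $d=1$, the step is always redrawn. Correctness follows as in Lemma 2.

The $j^{th}$ step of an old segment is discarded only if the deleted edge is among its first $j$ steps. Hence (2), with $t=m$, bounds the expected number of discarded steps. By (1), the expected total length does not change, so equally many steps are written in expectation. □

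The next example shows that the constant in (2) cannot be improved for this update rule.

EXAMPLE 1. *Let the edges form a directed $n$-cycle, and take $t=m=n$. The first $j$ steps of an updated segment use exactly $\min(j,n)$ distinct edges, and its $j^{th}$ step is written exactly when $e_t$ is one of them. The expected work is therefore $\frac{nR}{t}\sum_{j\ge1}(1-\epsilon)^j\min(j,n)$. For fixed $\epsilon$, its ratio to (2) tends to 1 as $n$ grows.*

REMARK 1. *The work also controls the running time. As in [6], keep at each node an array of the stored steps leaving it, and find the marks by skipping geometrically distributed gaps. With constant-time sampling, the amortized cost is constant per arrival, mark, discarded step, and written step. Every marked step is discarded, and the discarded and written steps are equal in number in expectation. So the expected total time is $O(m+\frac{nR}{\epsilon^2}\ln m)$ for $m\ge2$.*

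REMARK 2. *The proof in [2] also suggests redrawing an affected segment from its source. That alternative biases the segments (see also [4]). Suppose the only edge is $(u,a)$, and then $(u,b)$ arrives, with $u,a,b$ distinct. A segment from $u$ would afterwards begin with $(u,b)$ with probability $(\frac{1-\epsilon}{2})^2$, whereas the correct value is $\frac{1-\epsilon}{2}$.*

### 2.3 Extension to SALSA

A SALSA segment alternates forward steps with backward steps, which follow a uniformly random incoming edge in reverse. The reset coin is tossed only before forward steps, and a step with no available edge stays in place. Following [2], each node stores $R$ segments that start forward and $R$ that start backward.

When $(u,v)$ arrives, mark forward steps from $u$ with probability $1/\mathrm{outdeg}(u)$ and backward steps from $v$ with probability $1/\mathrm{indeg}(v)$, independently and using the new degrees. Reroute each marked segment across the new edge at its first mark, and continue until a reset.

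THEOREM 5. *For SALSA, the expected work at the $t^{th}$ arrival is at most $\frac{8nR}{t\epsilon^2}$. For $m\ge2$, the expected total is at most $\frac{8nR}{\epsilon^2}\ln m$.*

PROOF. The calculation in Lemma 2 applies to each direction of step, so the proof of Theorem 3 applies with (1) modified. Adding the probabilities of a $j^{th}$ step for the two kinds of segment gives

$$p_j=(1-\epsilon)^{\lceil j/2\rceil}+(1-\epsilon)^{\lfloor j/2\rfloor}.$$

The expected work at time $t$ is thus at most

$$\frac{nR}{t}\sum_{j\ge1}jp_j=\frac{nR}{t}\Big(1+\frac{8(1-\epsilon)}{\epsilon^2}\Big)\le\frac{8nR}{t\epsilon^2}.$$

The first update costs at most $nR\sum_{j\ge1}p_j=nR\big(1+\frac{4(1-\epsilon)}{\epsilon}\big)$ in expectation. The first two together therefore cost at most $nR\big(\frac4{\epsilon^2}-\frac52\big)<\frac{8nR}{\epsilon^2}\ln2$. The others cost at most $\frac{8nR}{\epsilon^2}\ln\frac m2$. □

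# APPENDIX

## A. PROOF OF THEOREM 1

Let $P$ be the transition matrix of a step, and let $\mathbf 1$ be the all-ones row vector. Iterating $\pi=\frac\epsilon n\mathbf 1+(1-\epsilon)\pi P$ gives $\pi=\frac\epsilon n\sum_{j\ge0}(1-\epsilon)^j\mathbf 1P^j$. Hence

$$\mu:=E[X_v]=R\sum_{j\ge0}(1-\epsilon)^j(\mathbf 1P^j)_v=\frac{nR\pi_v}{\epsilon},$$

which is the first claim.

Let $N$ count the visits of one segment to $v$. Let $r\le1-\epsilon$ be the probability that a segment at $v$ returns to $v$, and put $c=r/(1-r)\le1/\epsilon$. By the Markov property, $\Pr[N=k]=\Pr[N\ge1](1-r)r^{k-1}$ for $k\ge1$. For $|\theta|\le\epsilon/2$, summing the geometric series gives

$$E[(1+\theta)^N]=1+E[N]\frac{\theta}{1-c\theta}\le\exp\Big(E[N]\Big(\theta+\frac{2\theta^2}{\epsilon}\Big)\Big).$$

The segments are independent, so $E[(1+\theta)^{X_v}]\le\exp\big(\mu(\theta+2\theta^2/\epsilon)\big)$.

Take $\theta=\epsilon\delta/8$ for the upper tail and $\theta=-\epsilon\delta/8$ for the lower tail. By Markov's inequality and $\ln(1+\theta)\ge\theta-\theta^2$, each tail has probability at most

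$$\exp\Big(\mu\Big(\theta+\frac{2\theta^2}\epsilon-(1\pm\delta)(\theta-\theta^2)\Big)\Big)\le\exp\Big(\mu\Big(\frac{4\theta^2}{\epsilon}-\delta|\theta|\Big)\Big)=e^{-\delta^2nR\pi_v/16}.$$

Adding the two tails proves the theorem. □
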